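# Preferred Personal Equilibrium with Linear Gain-Loss Utility: A Behavioral Characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the model of Kőszegi and Rabin, a loss-averse decision maker takes her own plan as the reference point and follows the best plan that she will not want to abandon. The linear version of this model is standard in applications, but it has been axiomatized only for the variant in which plans are binding. This paper characterizes the model itself, using choices from finite menus of lotteries and no data on expectations. Four axioms deliver personal equilibrium, and four more deliver preferred personal equilibrium. Loss aversion may be arbitrarily strong. Choices identify consumption utility and, outside the case of expected utility, the weights on gains and on losses separately.

## 1 Introduction

Reference-dependent utility predicts little until one says where the reference point comes from. Kőszegi and Rabin (2006, 2007) propose that it is the lottery the decision maker expects to face. If she expects $p$, she evaluates a lottery $q$ by
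$$
U(q\mid p)=\sum_x\sum_r q(x)\,p(r)\,\big[m(x)+\mu\big(m(x)-m(r)\big)\big], \tag{1.1}
$$
where $m$ is consumption utility and $\mu$ is gain-loss utility. A plan is a *personal equilibrium* (PE) if it is optimal once it is expected. She follows a *preferred personal equilibrium* (PPE), meaning a PE with the highest value of $U(p\mid p)$. Applications usually take $\mu$ to be linear on each side of zero (for example, Heidhues and Kőszegi, 2014).

Since expectations are rarely observed, one would like to know exactly what this model says about choices. Two partial answers exist. Masatlioglu and Raymond (2016) characterize the linear gain-loss form under *choice-acclimating* personal equilibrium, where plans are binding and behavior simply maximizes $U(p\mid p)$. Freeman (2019) characterizes PPE for a general class of reference-dependent expected utilities, without the gain-loss form. To my knowledge, a characterization of the model that has both features has remained open. This paper provides one.

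To see the difficulty, let $m$ be linear and let $\mu$ have slope 1 for gains and 3 for losses. Offered 40 dollars or a coin toss for 110 dollars, the decision maker would carry out either plan, and she picks the sure amount because it is the better plan. Raise the prize to 130 dollars. The sure amount is still the better plan, but she would now abandon it, so she takes the toss. An option can thus be rejected for two different reasons, and the data do not come labeled. Moreover, the ranking of plans shows up only between plans that are both credible. It is never seen between two lotteries ordered by dominance. Representation theorems for complete preferences therefore cannot be applied to it.

The analysis yields three results.

First, credibility can be read off choices. An alternative makes a plan incredible when even a small chance of it pulls the decision maker away. Theorem 1 imposes Independence on this relation only where reference points are comparable. Together with three other axioms, this pins down the linear gain-loss form. Loss aversion is not assumed: it follows from the fact that something is chosen from every pair.

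Second, the partly observed ranking of plans is rigid. Theorem 2 links it to the first stage by one axiom, which concerns only lotteries with equal expected consumption. The remaining axioms then force it to be $U(p\mid p)$, for the same $U$. No linearity axiom is imposed on this ranking.

Third, the two stages carry complementary information. Write $\eta_+$ and $\eta_-$ for the slopes of $\mu$ on gains and losses. Personal equilibrium depends on them only through $(1+\eta_-)/(1+\eta_+)$, and choice-acclimating equilibrium only through $\eta_--\eta_+$. Proposition 1 shows that binary PPE choices reveal both numbers. Hence they reveal both slopes whenever there is loss aversion.

Section 2 sets up the framework. Sections 3 and 4 treat credible and preferred plans, and Section 5 concludes. All proofs are in the Appendix.

### 1.1 Related literature

The closest papers are the two just mentioned. Masatlioglu and Raymond (2016) show that monotone linear choice-acclimating preferences are the intersection of rank-dependent and quadratic utility. Their primitive is a preference relation, and monotonicity requires $\eta_--\eta_+\le 1$. Here there is no such bound, and behavior maximizes no utility function unless it is expected utility (Proposition 2). The expression of $U(p\mid p)$ as a mean minus a mean absolute difference is known from their work and from Delquié and Cillo (2006).

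Freeman (2019) shows that PPE under risk is testable with unobserved expectations. The idea of using small mixtures to keep expectations nearly fixed comes from that work. What is added here is the structure that ties the utilities at different reference points to one another, and to the ranking of plans. Gul and Pesendorfer (2006) and Freeman (2017) study personal equilibrium over abstract alternatives, and the latter relates PPE to the shortlist methods of Manzini and Mariotti (2007). Kawanaka (2023) derives a necessary property of PPE, a form of mixture aversion.

Three of the axioms adapt known ones. Axiom 3.3 is a choice version of the ordinal independence of Green and Jullien (1988). Axiom 4.1 is Richter's (1966) congruence, restricted to credible plans. Axiom 3.4 uses the device of Lim (2024), who requires Independence only across problems that share a reference. His reference is selected from the menu by a fixed order, whereas here it is the plan itself.

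## 2 Basic Framework

Let $X=[w,b]$, with $w<b$, be the set of prizes. A *lottery* is a finitely supported probability measure on $X$, and lotteries carry the topology of weak convergence. A *menu* is a finite nonempty set of lotteries. The primitive is a choice correspondence $c$, with $\emptyset\ne c(A)\subseteq A$ for every menu $A$.

Write $p^\alpha q=\alpha p+(1-\alpha)q$, and let $\delta_x$ be the *sure prize* $x$. A *standard gamble* is a lottery $g_\beta=\beta\delta_b+(1-\beta)\delta_w$ with $\beta\in[0,1]$. Capital letters denote survival functions: $P(z)=p((z,b])$ for $z\in[w,b)$. Say that $q$ *dominates* $p$ if $Q\ge P$ and $q\ne p$.

**Definition 1.** A *linear gain-loss utility* is a function of the form (1.1), where $m$ is continuous and strictly increasing, $\mu(t)=\eta_+t$ for $t\ge0$, $\mu(t)=\eta_-t$ for $t<0$, and $\eta_-\ge\eta_+\ge0$. Its personal equilibria are
$$
PE(A)=\{p\in A: U(p\mid p)\ge U(q\mid p)\text{ for all }q\in A\}.
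$$
The correspondence $c$ admits a *PPE representation* if, for some such $U$ and all $A$,
$$
c(A)=\arg\max_{p\in PE(A)}U(p\mid p).
$$

In Kőszegi and Rabin's notation, $\eta_+=\eta$ and $\eta_-=\eta\lambda$. The definition also allows the boundary case $\eta_+=0$, in which only losses are felt.

Normalize $m(w)=0$ and $m(b)=1$. Let $\langle f,f'\rangle=\int ff'\,dm$, with norm $\|\cdot\|$, and set
$$
E(p)=\langle P,1\rangle,\qquad G(p)=\langle P,1-P\rangle,\qquad 
\kappa=\frac{\eta_--\eta_+}{1+\eta_+},\qquad \theta=\frac1{1+\eta_+}.
$$
Here $E$ is expected consumption utility and $G$ measures its dispersion. The pair $(\kappa,\theta)$ ranges over $[0,\infty)\times(0,1]$ and determines $(\eta_+,\eta_-)$.

In (1.1), expected gains equal $\langle Q,1-P\rangle$ and expected losses equal $\langle P,1-Q\rangle$. It follows that
$$
D(p,q):=\theta\,[U(q\mid p)-U(p\mid p)]=\langle Q-P,\,1+\kappa P\rangle, \tag{2.1}
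$$
$$
V(p):=\theta\,U(p\mid p)=\theta E(p)-\kappa G(p). \tag{2.2}
$$
Both functions are continuous, by bounded convergence. The function $D(p,\cdot)$ is affine and strictly increasing with respect to dominance. With $\Phi=E+\frac\kappa2\|P\|^2=(1+\frac\kappa2)E-\frac\kappa2G$, we have
$$
D(p,q)=\Phi(q)-\Phi(p)-\tfrac\kappa2\|Q-P\|^2. \tag{2.3}
$$
A maximizer of $\Phi$ on $A$ is therefore a PE, so $PE(A)$ is never empty.

The next definition refers only to choices.

**Definition 2.** Lottery $q$ *lures* $p$ if $p\notin c(\{p,q^\alpha p\})$ for all $\alpha\in(0,1]$. It *dislodges* $p$, written $q\rhd p$, if $q'$ lures $p'$ for all $(p',q')$ in some neighborhood of $(p,q)$. The *credible plans* in $A$ are
$$
\Gamma(A)=\{p\in A:\text{no }q\in A\text{ dislodges }p\}.
$$
Two lotteries are *compatible* if neither dislodges the other.

For any $c$, the relation $\rhd$ is open. It is also irreflexive and asymmetric, because $c$ is nonempty-valued. In the model it has the intended meaning.

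**Lemma 1.** *If $c(A)\subseteq PE(A)$ for all $A$, then $q\rhd p$ if and only if $D(p,q)>0$. Hence $\Gamma=PE$.*

## 3 Credible Plans

### 3.1 Preliminaries and axioms

The first axiom says that a plan which fails against a pairwise temptation also fails in any menu containing that temptation.

**Axiom 3.1 (Credibility).** $c(A)\subseteq\Gamma(A)$ for every menu $A$.

The second says that improving on the plan is enough to dislodge it. So is improving on an alternative that is on the verge of dislodging it.

**Axiom 3.2 (Monotonicity).** Let $q$ dominate $q'$. If $q'=p$, or if there are pairs $(p_i,q_i)\to(p,q')$ with $q_i\rhd p_i$, then $q\rhd p$.

The third says that the part of the distribution function shared by two lotteries does not affect the choice between them.

**Axiom 3.3 (Ordinal Independence).** Suppose $Q-P=Q'-P'$, and $P(z)=P'(z)$ whenever $Q(z)\ne P(z)$. Then $p\in c(\{p,q\})$ if and only if $p'\in c(\{p',q'\})$.

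Under expected utility, a mixture of two profitable deviations is profitable. With reference dependence this can fail, since mixing exposes each deviation to the other's reference point. The fourth axiom keeps the requirement in three cases where this exposure is harmless.

**Axiom 3.4 (Reference Independence).** Let $\alpha\in(0,1)$, and suppose that one of the following holds:

1. $p=p'$;
2. $Q-P=Q'-P'$;
3. $p$ and $p'$ are standard gambles.

If $q\rhd p$ and $q'\rhd p'$, then $q^\alpha q'\rhd p^\alpha p'$. If neither $q\rhd p$ nor $q'\rhd p'$, then $q^\alpha q'$ does not dislodge $p^\alpha p'$.

In the first case the reference is the same. In the second the deviation is the same, and it has already been judged from both references. In the third, both references classify every prize in the same way: as a gain relative to $w$ and a loss relative to $b$.

### 3.2 Model

**Theorem 1.** *Suppose $c$ satisfies Ordinal Independence. Then $c$ satisfies Credibility, Monotonicity and Reference Independence if and only if there is a linear gain-loss utility with $c(A)\subseteq PE(A)$ for all $A$.*

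The correspondence $PE$ itself satisfies Ordinal Independence, by (2.1). So the theorem also characterizes the model without a selection rule: $c=PE$ for some linear gain-loss utility if and only if $c$ satisfies Axioms 3.2–3.4 and $c=\Gamma$.

**Loss aversion as a consequence.** None of the axioms compares gains with losses. Apart from the sign of $\kappa$, they deliver the form (2.1). If $\kappa$ were negative, some two lotteries would dislodge each other, and nothing could be chosen from that pair.

## 4 Preferred Plans

### 4.1 Preliminaries and axioms

Rejecting an incredible plan says nothing about its value. Accordingly, write $p\,R\,q$ if $p\in c(A)$ and $q\in\Gamma(A)$ for some menu $A$. Let $\succsim$ be the transitive closure of $R$, with strict part $\succ$ and symmetric part $\sim$.

**Axiom 4.1 (Congruence).** If $p\succsim q$, $p\in\Gamma(A)$ and $q\in c(A)$, then $p\in c(A)$.

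**Axiom 4.2 (Continuity).** The set of compatible pairs $(p,q)$ with $p\in c(\{p,q\})$ is closed.

The next axiom connects planning with temptation. Two lotteries are *equally rewarding* if they dislodge the same standard gambles. For such lotteries, planning involves no sacrifice of consumption. The axiom asks that the plan then be chosen as it would be by someone whose expectations lie halfway between the two.

**Axiom 4.3 (Halfway Consistency).** Let $p$ and $q$ be compatible and equally rewarding. Then $q\in c(\{p,q\})$ if and only if $p$ does not dislodge $p^{1/2}q$.

The last axiom fixes two signs. Dominance cannot do this job, because lotteries ordered by dominance are never compatible.

**Axiom 4.4 (Safety and Improvement).**

1. If $\delta_x$ and $q$ are compatible, then $\delta_x\in c(\{\delta_x,q\})$.
2. Let $x<y<y'<z$, $q=\frac13(\delta_x+\delta_y+\delta_z)$ and $q'=\frac13(\delta_x+\delta_{y'}+\delta_z)$. If $p$ is compatible with both and $q\in c(\{p,q\})$, then $c(\{p,q'\})=\{q'\}$.

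Part 1 says that a sure prize is given up only under temptation. It corresponds to a nonnegative weight on gains. Part 2 says that raising the middle prize makes a better plan. It corresponds to a positive weight on consumption.

### 4.2 Model

**Theorem 2.** *A choice correspondence satisfies Axioms 3.1–3.4 and 4.1–4.4 if and only if it admits a PPE representation.*

The main step of the proof recovers $V$ from compatible pairs alone. Halfway Consistency makes the value of a plan depend only on $(E,G)$. Two lotteries can be far apart while their values of $(E,G)$ are close, and by (2.3) they are then compatible. So every small displacement in the $(E,G)$ plane can be observed. Ordinal Independence makes the response to a displacement independent of its starting point, and this forces linearity.

**Identification.** The parameters can be elicited one after another.

**Proposition 1.** *Let $c$ admit a PPE representation, with $m$ normalized.*

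1. *For every prize $x$ and $\beta\in[0,1]$, $\delta_x\rhd g_\beta$ if and only if $m(x)>\beta$.*
2. *For $w<y<b$, let $\beta^*=\inf\{\beta:g_\beta\rhd\delta_y\}$. Then*
$$\frac{1+\eta_-}{1+\eta_+}=\frac{\beta^*}{1-\beta^*}\cdot\frac{1-m(y)}{m(y)}.$$
3. *If $\eta_->\eta_+$, there are compatible $p,q$ with $E(p)\ne E(q)$ and $c(\{p,q\})=\{p,q\}$. For any such pair,*
$$\eta_--\eta_+=\frac{E(q)-E(p)}{G(q)-G(p)}.$$

*Thus $m$ is unique up to a positive affine transformation, and $\eta_+$ and $\eta_-$ are unique unless they are equal.*

In particular, normalizing $\eta=1$ is not without loss under PPE.

**Loss aversion in WARP violations.** The weak axiom of revealed preference (WARP) requires $c(B)=c(A)\cap B$ whenever $B\subseteq A$ and $c(A)\cap B\neq\emptyset$. Any amount of loss aversion violates it.

**Proposition 2.** *If $c$ admits a PPE representation, the following are equivalent: (i) $\eta_+=\eta_-$; (ii) $c$ maximizes expected utility; (iii) $c$ maximizes a utility function; (iv) $c$ satisfies WARP.*

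## 5 Conclusion

This paper characterizes personal equilibrium and preferred personal equilibrium under linear gain-loss utility, taking only choices as data. The axioms separate two questions that the functional form combines: which plans can be carried out, and which of those is best. Together the answers identify all parameters of a loss-averse decision maker.

The results concern a single consumption dimension and a piecewise linear $\mu$. They do not cover diminishing sensitivity. Also, the relation $\rhd$ is defined from infinitely many choices, so the axioms describe complete choice behavior and are not an exact test for a finite data set.

## References

Aczél, J. (1966): *Lectures on Functional Equations and Their Applications*, Academic Press.

Delquié, P. and A. Cillo (2006): "Disappointment without Prior Expectation: A Unifying Perspective on Decision under Risk," *Journal of Risk and Uncertainty*, 33, 197–215.

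Freeman, D. J. (2017): "Preferred Personal Equilibrium and Simple Choices," *Journal of Economic Behavior & Organization*, 143, 165–172.

Freeman, D. J. (2019): "Expectations-Based Reference-Dependence and Choice under Risk," *Economic Journal*, 129, 2424–2458.

Green, J. R. and B. Jullien (1988): "Ordinal Independence in Nonlinear Utility Theory," *Journal of Risk and Uncertainty*, 1, 355–387.

Gul, F. and W. Pesendorfer (2006): "The Revealed Preference Implications of Reference Dependent Preferences," working paper, Princeton University.

Heidhues, P. and B. Kőszegi (2014): "Regular Prices and Sales," *Theoretical Economics*, 9, 217–251.

Kawanaka, D. (2023): "Mixture Attitudes of Expectation-Based Loss Aversion," Discussion Paper 23-02, Osaka University.

Kőszegi, B. and M. Rabin (2006): "A Model of Reference-Dependent Preferences," *Quarterly Journal of Economics*, 121, 1133–1165.

Kőszegi, B. and M. Rabin (2007): "Reference-Dependent Risk Attitudes," *American Economic Review*, 97, 1047–1073.

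Lim, X. Z. (2024): "Ordered Reference Dependent Choice," arXiv:2105.12915.

Manzini, P. and M. Mariotti (2007): "Sequentially Rationalizable Choice," *American Economic Review*, 97, 1824–1839.

Masatlioglu, Y. and C. Raymond (2016): "A Behavioral Analysis of Stochastic Reference Dependence," *American Economic Review*, 106, 2760–2782.

Richter, M. K. (1966): "Revealed Preference Theory," *Econometrica*, 34, 635–645.

## A Appendix: Proofs

Two standard facts about functional equations are used (Aczél, 1966). A continuous function on an interval that satisfies $h(\frac{s+s'}2)=\frac{h(s)+h(s')}2$ for all sufficiently close $s,s'$ is affine. A bounded function on $(-\sigma,\sigma)$ that is additive wherever defined is linear.

A *grid* is a set of prizes $w=x_0<\dots<x_n=b$ with $n\ge3$. A lottery on a grid is identified with the vector of probabilities $P_k=p([x_k,b])$. These vectors form the set
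$$
S=\{P\in\mathbb R^n:1\ge P_1\ge\dots\ge P_n\ge0\}.
$$
Its interior $S^\circ$ consists of the lotteries with full support on the grid.

### A.1 Proof of Lemma 1

If $D(p,q)>0$, then $D(p,q^\alpha p)=\alpha D(p,q)>0$ for all $\alpha\in(0,1]$, so $q$ lures $p$. By continuity of $D$, $q\rhd p$.

If $D(p,q)<0$, then for small $\alpha>0$,
$$
D(q^\alpha p,p)=-\alpha\big(D(p,q)+\kappa\alpha\|Q-P\|^2\big)>0.
$$
So $q^\alpha p$ is not a PE of $\{p,q^\alpha p\}$, and $p$ is chosen. Thus $q$ does not lure $p$.

Finally, let $D(p,q)=0$. If $p=\delta_w$, then $q=p$, which does not dislodge $p$. Otherwise $D(p,q^{1-\varepsilon}\delta_w)<0$ for all $\varepsilon\in(0,1)$. So $q$ is a limit of lotteries that do not lure $p$, and it does not dislodge $p$. ∎

### A.2 Proof of Theorem 1

**If.** By Lemma 1, $\rhd$ is the relation $D>0$, and Credibility holds. Monotonicity follows because $D$ is continuous and strictly increasing in its second argument. For Reference Independence, note three facts. The function $D$ is affine in $q$ for fixed $p$. It is affine in $P$ for fixed $Q-P$. And $D(g_\beta,q)$ has the sign of $E(q)-\beta$.

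**Only if.** Stages 1–5 work on a fixed grid, and Stage 6 combines the grids.

#### Stage 1: Expected utility at a fixed plan

Fix $P\in S^\circ$ and let $T=\{Q\in S:Q\rhd P\}$. By case 1 of Reference Independence, $T$ and $S\setminus T$ are convex. The point $P$ is not in $T$. By Monotonicity, raising any one coordinate of $P$ slightly gives a point of $T$.

Hence some hyperplane through $P$ weakly separates the two sets: there is $u\ne0$ with $u\cdot(Q-P)\ge0$ on $T$ and $u\cdot(Q-P)\le0$ on $S\setminus T$. Since $P$ is interior, every point of $S$ on this hyperplane is a limit of points of $S$ strictly below it. As $T$ is relatively open, no such point is in $T$. Therefore
$$
Q\rhd P\iff u(P)\cdot(Q-P)>0,
$$
where $u(P)$ has positive coordinates. Normalize them to sum to one.

The map $u$ is continuous. Indeed, let $P^i\to P$ in $S^\circ$ and $u(P^i)\to u'$. For small $d$ with $u(P)\cdot d>0$, openness gives $P^i+d\rhd P^i$ for large $i$. So $u'\cdot d\ge0$ for all such $d$, and $u'=u(P)$.

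We also have
$$
P+d\text{ lures }P\ \Longrightarrow\ u(P)\cdot d\ge0. \tag{A.1}
$$
For if $u(P)\cdot d<0$, continuity of $u$ gives $P\rhd P+\alpha d$ for small $\alpha>0$. Then $P$ is chosen from $\{P,P+\alpha d\}$.

#### Stage 2: Separability

Let $P,P'\in S^\circ$ agree in coordinates $j$ and $k$, and let $d$ be small and supported on $\{j,k\}$. By Ordinal Independence, $P+d$ lures $P$ if and only if $P'+d$ lures $P'$. With (A.1), $u(P)\cdot d>0$ implies $u(P')\cdot d\ge0$. So the ratio $u_k/u_j$ depends only on $(P_j,P_k)$.

Now let $P,P'\in S^\circ$ differ only in coordinate $k$, where they take the values $s$ and $s'$. The number
$$
f_k=\frac{u_k(P')/u_j(P')}{u_k(P)/u_j(P)}
$$
is the same for all $j\ne k$. It does not change when one coordinate $i\ne k$ is changed in both vectors, because we may take $j\notin\{i,k\}$. The admissible values of the coordinates other than $k$ form a nonempty open convex set. So $f_k$ depends only on $(s,s')$.

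Clearly $f_k(s,s')f_k(s',s'')=f_k(s,s'')$. Thus $f_k(s,s')=h_k(s')/h_k(s)$ for a positive continuous function $h_k$ on $(0,1)$. Changing one coordinate of $P$ multiplies the vector $(u_k(P)/h_k(P_k))_k$ by a scalar. This vector therefore has a constant direction on $S^\circ$. After rescaling each $h_k$, we obtain for all $P\in S^\circ$ and $Q\in S$
$$
Q\rhd P\iff\sum_kh_k(P_k)(Q_k-P_k)>0. \tag{A.2}
$$

#### Stage 3: Plans without full support

*Claim.* Let $P^i\in S^\circ$ converge to $P\in S$, with $h_k(P^i_k)\to a_k\in(0,\infty)$ for each $k$. Then $Q\rhd P$ if and only if $L(Q):=\sum_ka_k(Q_k-P_k)>0$.

Suppose $Q\rhd P$. By Monotonicity, irreflexivity and asymmetry, $\delta_w$ dislodges nothing. So $Q\ne0$. By openness, $(1-\varepsilon)Q\rhd P^i$ for some small $\varepsilon>0$ and all large $i$. Taking limits in (A.2) gives $L((1-\varepsilon)Q)\ge0$, so $L(Q)>0$.

Conversely, suppose $L(Q)>0$. Then $Q\ne0$, and $L((1-\varepsilon)Q)>0$ for small $\varepsilon>0$. By (A.2), $(1-\varepsilon)Q\rhd P^i$ for large $i$. Monotonicity gives $Q\rhd P$. This proves the claim.

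#### Stage 4: A common weighting function

For $\beta\in(0,1)$, let $H(\beta)=(h_k(\beta))_k$. By Stage 3, $Q\rhd g_\beta$ if and only if $H(\beta)\cdot(Q-\beta\mathbf 1)>0$.

Take distinct $\beta,\beta'\in(0,1)$, and write $\beta'=\alpha\beta+(1-\alpha)\gamma$ with $\gamma\in\{0,1\}$ and $\alpha\in(0,1)$. Let $d$ be small, with strictly decreasing coordinates and $H(\beta)\cdot d\le0$. Then $\beta\mathbf 1+d$ does not dislodge $g_\beta$, and $g_\gamma$ does not dislodge itself. By case 3 of Reference Independence, $\beta'\mathbf 1+\alpha d$ does not dislodge $g_{\beta'}$. So $H(\beta')\cdot d\le0$.

The same holds with $\beta$ and $\beta'$ exchanged. Thus the two linear functionals are nonpositive on the same part of the open cone of strictly decreasing vectors. This cone meets the kernel of each, since it is invariant under adding multiples of $\mathbf 1$. So the kernels coincide, and $H(\beta')$ is proportional to $H(\beta)$. Hence
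$$
h_k=m_kh,
$$
with $m_k>0$, $\sum_km_k=1$, and $h$ positive and continuous on $(0,1)$.

#### Stage 5: The weighting function is affine and nondecreasing

Let $P,P'\in S^\circ$ have midpoint $\bar P$. If a small $d$ is orthogonal to $u(P)$ and $u(P')$, then neither $d$ nor $-d$ is a dislodging deviation at $P$ or at $P'$. By case 2 of Reference Independence, the same is true at $\bar P$. So $u(\bar P)$ lies in the span of $u(P)$ and $u(P')$.

Take disjoint intervals $[s,s']$ and $[t,t']$ in $(0,1)$, with $s>t'$. Let $(P_1,P_2)=(s,t)$ and $(P'_1,P'_2)=(s',t')$, and let the other coordinates be common. The vector $(h(\bar P_k))_k$ is a linear combination of $(h(P_k))_k$ and $(h(P'_k))_k$. The third coordinate shows that the coefficients sum to one. So for some $a$,
$$
h(\tfrac{s+s'}2)=a\,h(s)+(1-a)h(s'),\qquad h(\tfrac{t+t'}2)=a\,h(t)+(1-a)h(t').
$$
Exchanging $t$ and $t'$ gives a second such pair of equations, with coefficient $a'$. If $h(s)\ne h(s')$ and $h(t)\ne h(t')$, the two pairs give $a=a'$ and $a=1-a'$, so $a=\frac12$. If $h$ takes equal values at the endpoints of one of the intervals, the midpoint equation holds on that interval for any $a$.

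So the midpoint equation holds on every interval that is disjoint from an interval with unequal endpoint values. If $h$ is not constant, continuity provides two disjoint closed intervals with unequal endpoint values. Every sufficiently short interval misses one of them. In all cases, then, $h(s)=h_0+h_1s$ for some constants $h_0,h_1$.

Suppose $h_1<0$. Choose $P\in S^\circ$ and a small $d\ne0$ with $u(P)\cdot d=0$. Then
$$
\sum_km_kh(P_k-d_k)\,2d_k=-2h_1\sum_km_kd_k^2>0,
$$
so $P+d\rhd P-d$. Replacing $d$ by $-d$ gives the reverse, contradicting asymmetry. Hence $h_1\ge0$.

Positivity of $h$ gives $h_0\ge0$. Suppose $h_0=0$, so that $h_1>0$. By Monotonicity, $\delta_b\rhd\delta_{x_1}$. By openness, for some $\beta<1$, $g_\beta$ dislodges all $P\in S^\circ$ near $\delta_{x_1}=(1,0,\dots,0)$. Taking limits in (A.2) gives $m_1h_1(\beta-1)\ge0$, which is false.

We may therefore take $h(s)=1+\kappa s$ with $\kappa\ge0$. By Stage 3, for all $P,Q\in S$,
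$$
Q\rhd P\iff\sum_km_k(1+\kappa P_k)(Q_k-P_k)>0. \tag{A.3}
$$

#### Stage 6: Combining the grids

Put $m(x_k)=m_1+\dots+m_k$. By (A.3), for $x$ in the grid and $y$ in the grid with $w<y<b$,
$$
\delta_x\rhd g_\beta\iff m(x)>\beta,\qquad
g_\beta\rhd\delta_y\iff\beta(1-m(y))>(1+\kappa)(1-\beta)m(y). \tag{A.4}
$$
So $m$ and $\kappa$ are unchanged when the grid is refined. Any two grids have a common refinement. We obtain a single $\kappa$ and a strictly increasing $m:X\to[0,1]$.

By (A.4) and openness of $\rhd$, $m$ is lower semicontinuous. Now let $y_i\to x<b$ with $m(y_i)>\beta$ for all $i$. Monotonicity gives $\delta_x^\alpha\delta_b\rhd g_\beta$ for all $\alpha\in(0,1)$. That is, $\alpha m(x)+1-\alpha>\beta$, and so $m(x)\ge\beta$. Thus $m$ is upper semicontinuous at $x<b$, and it is trivially so at $b$.

Now (A.3) says that $q\rhd p$ if and only if $D(p,q)>0$. So $\Gamma=PE$ for any linear gain-loss utility with this $m$ and $\kappa$. Credibility completes the proof. ∎

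### A.3 Two lemmas

Fix $m$ and $\kappa>0$. In this subsection, compatibility of $p$ and $q$ means $D(p,q)\le0$ and $D(q,p)\le0$. By (2.3), this is
$$
|\Phi(q)-\Phi(p)|\le\tfrac\kappa2\|Q-P\|^2. \tag{A.5}
$$
Call the pair *strictly compatible* if this inequality is strict. This is an open condition. Neither $\delta_w$ nor $\delta_b$ is compatible with any other lottery.

Call a lottery *regular* if it is neither a sure prize nor a standard gamble, and let $\pi(p)=(E(p),G(p))$. We have $0\le G\le E(1-E)$. The left inequality is tight only for sure prizes, and the right one only for standard gambles. So $p$ is regular exactly when $\pi(p)$ lies in the open convex set
$$
\Omega=\{(E,G):0<G<E(1-E)\}.
$$

**Lemma 2.** *Let $0<\theta\le1$, and let $p\ne q$ be compatible. If $p$ is a sure prize, then $V(p)>V(q)$. If $p$ is a standard gamble, then $V(p)<V(q)$.*

*Proof.* Let $p=\delta_y$. Put $\gamma=\int_{[y,b)}Q\,dm$ and $\ell=\int_{[w,y)}(1-Q)\,dm$. Then
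$$
D(p,q)=\gamma-(1+\kappa)\ell\le0,\qquad V(q)-V(p)=\theta(\gamma-\ell)-\kappa G(q).
$$
Distinct sure prizes are not compatible, so $G(q)>0$. This settles the case $\gamma\le\ell$.

If $\gamma>\ell$, then $\ell>0$, so $t:=Q(y)<1$. Since $Q\ge t$ below $y$ and $Q\le t$ above $y$, we get $G(q)\ge t\ell+(1-t)\gamma>\ell$. Hence $\kappa G(q)>\kappa\ell\ge\gamma-\ell\ge\theta(\gamma-\ell)$, as required.

Now let $p=g_\beta$, so $0<\beta<1$, and write $(E,G)=\pi(q)$. Compatibility says that $E\le\beta$ and $\kappa G\le\kappa E(1-\beta)-(\beta-E)$. Therefore
$$
V(q)-V(p)=\theta(E-\beta)+\kappa\beta(1-\beta)-\kappa G\ \ge\ (\beta-E)\big(1-\theta+\kappa(1-\beta)\big).
$$
This is positive if $E<\beta$. If $E=\beta$, then $G<\beta(1-\beta)$ because $q\ne g_\beta$, and again $V(q)>V(p)$. ∎

**Lemma 3.** *For each $\omega_0\in\Omega$ there are $\rho>0$, a grid with at least six prizes, and lotteries $p(\omega)$ and $q(\omega,v)$ with full support on it, defined for $|\omega-\omega_0|<\rho$ and $|v|<\rho$, such that:*

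1. *$\pi(p(\omega))=\omega$ and $\pi(q(\omega,v))=\omega+v$;*
2. *$p(\omega)$ and $q(\omega,v)$ are strictly compatible;*
3. *$q(\omega_0,v)$ is continuous in $v$;*
4. *the pairs $(p(\omega),q(\omega,v))$ and $(p(\omega_0),q(\omega_0,v))$ satisfy the hypothesis of Ordinal Independence.*

*Proof.* Write $\omega_0=(E_0,G_0)$. Fix a lottery $r$ with at least six prizes, including $w$ and $b$. For small $\varepsilon>0$, choose $\beta$ with $\varepsilon E(r)+(1-\varepsilon)\beta=E_0$, and $y$ with $m(y)=\beta$. For every $t\in[0,1]$, the lottery $r^\varepsilon(\delta_y^tg_\beta)$ has mean $E_0$. Its value of $G$ is within $\varepsilon$ of $\beta(1-\beta)$ at $t=0$, and within $\varepsilon$ of $0$ at $t=1$. So for small $\varepsilon$, some $t$ gives $G=G_0$.

Take the support of this lottery as the grid. The lottery is then a vector $P\in S^\circ$, with $n\ge5$ and $\pi(P)=\omega_0$. Let $m_k=m(x_k)-m(x_{k-1})$.

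Let $a$ be a small change in coordinates $1,2,3$, and $e$ a small change in coordinates $4,5$. Since $\pi$ is additive across coordinates,
$$
\pi(P+a+e)=\omega_0+\varphi(a)+\psi(e),\qquad\varphi(0)=\psi(0)=0.
$$
At any $P'\in S^\circ$, the partial derivatives of $\pi$ are the vectors $m_k(1,1-2P'_k)$, and any two of them are independent. So $\psi$ has a local inverse at $0$, and $\varphi$ has rank two near $0$.

The zero set of $\varphi$ is thus a curve through $0$, and it contains a small $a^*\ne0$. Since $\varphi$ has rank two at $a^*$, there is a continuous map $a(v)$, defined near $v=0$, with $a(0)=a^*$ and $\varphi(a(v))=v$. Set
$$
p(\omega)=P+\psi^{-1}(\omega-\omega_0),\qquad q(\omega,v)=p(\omega)+a(v).
$$
Properties 1, 3 and 4 are immediate. In (A.5), neither side depends on $\omega$. As $v\to0$, the left side tends to $0$ and the right side to $\frac\kappa2\|a^*\|^2>0$. So property 2 holds for small $\rho$. ∎

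### A.4 Proof of Theorem 2

We use the identity
$$
D(p^{1/2}q,\,p)=\tfrac\kappa4\big(G(q)-G(p)\big)\qquad\text{when }E(p)=E(q). \tag{A.6}
$$
Also, when $\rhd$ is the relation $D>0$, two lotteries are equally rewarding exactly when they have the same $E$.

**If.** By Lemma 1, $\rhd$ is the relation $D>0$. The choice from $\{p,q\}$ is determined by $D(p,q)$, $D(q,p)$ and
$$
V(q)-V(p)=\langle Q-P,\ \theta-\kappa+\kappa(P+Q)\rangle.
$$
Each integrand vanishes where $P=Q$, so Ordinal Independence holds. Theorem 1 gives the other axioms of Section 3.

Congruence holds because $p\,R\,q$ implies $V(p)\ge V(q)$. Continuity holds because $D$ and $V$ are continuous. Halfway Consistency follows from (2.2) and (A.6).

Part 1 of Axiom 4.4 follows from Lemma 2 if $\kappa>0$. If $\kappa=0$, compatible lotteries are tied. For part 2, the lotteries $q$ and $q'$ have the same $G$, and $E(q')>E(q)$. So $V(q')>V(q)\ge V(p)$.

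**Only if.** Theorem 1 and Lemma 1 give $m$ and $\kappa$ such that $\rhd$ is the relation $D>0$. By Congruence, for compatible $p$ and $q$,
$$
p\in c(\{p,q\})\iff p\succsim q. \tag{A.7}
$$
It suffices to find $\theta\in(0,1]$ such that, for all compatible $p$ and $q$,
$$
p\in c(\{p,q\})\iff V(p)\ge V(q). \tag{A.8}
$$
To see this, let $p\in c(A)$ and $q\in\Gamma(A)$. By Credibility, $p\in\Gamma(A)$, so $p$ and $q$ are compatible. Since $p\,R\,q$, (A.7) and (A.8) give $V(p)\ge V(q)$. If equality holds, then $q\,R\,p$ by (A.8), and Congruence gives $q\in c(A)$. So $c(A)$ is the set of maximizers of $V$ on $\Gamma(A)=PE(A)$.

If $\kappa=0$, compatible lotteries have the same $E$, and Halfway Consistency makes them tied. Then (A.8) holds for any $\theta$. Assume $\kappa>0$ from now on.

#### Stage 1: Reduction to the plane

If $\pi(p)=\pi(q)$, then $p$ and $q$ are compatible by (A.5). By Halfway Consistency and (A.6), both are chosen from $\{p,q\}$. So $\succsim$ induces a reflexive and transitive relation on $\Omega$, which we denote by the same symbol. Lemma 3 shows that every point of $\Omega$ is attained by a lottery.

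#### Stage 2: Local linearity

Fix $\omega_0\in\Omega$, and take $\rho$ from Lemma 3. Define
$$
K^+=\{v:|v|<\rho,\ \omega_0+v\succsim\omega_0\},\qquad K^-=\{v:|v|<\rho,\ \omega_0\succsim\omega_0+v\}.
$$
By Lemma 3 and (A.7), these sets cover the ball $|v|<\rho$. By Continuity, they are relatively closed in it. By Ordinal Independence, for $|\omega-\omega_0|<\rho$ and $|v|<\rho$,
$$
\omega+v\succsim\omega\iff v\in K^+,\qquad\omega\succsim\omega+v\iff v\in K^-. \tag{A.9}
$$
By Halfway Consistency and (A.6), $(0,t)\in K^+$ exactly when $t\le0$, and $(0,t)\in K^-$ exactly when $t\ge0$.

Fix $t_0\in(0,\rho/4)$. By closedness, there is $\sigma\in(0,\rho/4)$ such that $(s,-t_0)\notin K^-$ and $(s,t_0)\notin K^+$ whenever $|s|<\sigma$. The segment joining these two points is connected. So it contains a point $(s,\tau(s))\in K^+\cap K^-$, with $|\tau(s)|<t_0$.

Apply (A.9) to vertical displacements from $\omega_0+(s,\tau(s))$, which is indifferent to $\omega_0$. For $|s|<\sigma$ and $|t|<\rho/2$, this gives
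$$
(s,t)\in K^+\iff t\le\tau(s),\qquad(s,t)\in K^-\iff t\ge\tau(s). \tag{A.10}
$$
If $s$, $s'$ and $s+s'$ lie in $(-\sigma,\sigma)$, then (A.9) also gives
$$
\omega_0+(s,\tau(s))+(s',\tau(s'))\ \sim\ \omega_0+(s,\tau(s))\ \sim\ \omega_0.
$$
By (A.10), $\tau(s+s')=\tau(s)+\tau(s')$. Since $\tau$ is bounded, it is linear. Write $\tau(s)=\theta(\omega_0)s/\kappa$.

By (A.9) and (A.10), the function $\theta(\omega_0)E-\kappa G$ represents $\succsim$ on a ball around $\omega_0$.

#### Stage 3: Regular lotteries

Two functions of the form $\theta E-\kappa G$ that induce the same order on a nonempty open set have the same $\theta$. So $\theta(\cdot)$ is locally constant. As $\Omega$ is connected, it is a constant $\theta\in\mathbb R$. Define $V=\theta E-\kappa G$.

Take $\omega,\omega'\in\Omega$. The segment joining them is a compact subset of $\Omega$. It can be cut into finitely many steps, each lying in one of the balls of Stage 2. If $V(\omega)=V(\omega')$, every step is an indifference. If $V(\omega)>V(\omega')$, every step is a strict preference in the same direction. By transitivity, $V$ represents $\succsim$ on regular lotteries. In particular, (A.8) holds for regular pairs.

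For arbitrary compatible $p$ and $q$, we claim that
$$
V(p)>V(q)\ \Longrightarrow\ p\succsim q. \tag{A.11}
$$
Since $D(p,q)+D(q,p)=-\kappa\|Q-P\|^2<0$, at most one of the two terms is zero. If $D(p,q)=0$, mix $q$ slightly with $\delta_w$. This makes the pair strictly compatible, because $p\ne\delta_w$. The case $D(q,p)=0$ is symmetric. Then mix both lotteries slightly with a three-prize lottery, which makes them regular. So $(p,q)$ is a limit of compatible regular pairs $(p_i,q_i)$ with $V(p_i)>V(q_i)$. Continuity gives (A.11).

#### Stage 4: $0<\theta\le1$

Let $q=\frac13(\delta_x+\delta_y+\delta_z)$ with $x<y<z$. By Lemma 3, there is a regular $p\ne q$ with $\pi(p)=\pi(q)$. This pair is strictly compatible and tied. Raise $y$ slightly, so that the resulting $q'$ is still compatible with $p$. Part 2 of Axiom 4.4 and Stage 3 give $V(q')>V(p)=V(q)$. Since $G(q')=G(q)$ and $E(q')>E(q)$, it follows that $\theta>0$.

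Suppose $\theta>1$, and fix $\kappa'\in(\kappa/\theta,\kappa)$. Choose $y$ with $m(y)=\frac12$. For small $\varepsilon>0$, put $\ell=\varepsilon/2$ and
$$
q_\varepsilon=(1-\varepsilon)\delta_x+\varepsilon\delta_w,\qquad\text{where }(1-\varepsilon)\big(m(x)-\tfrac12\big)=(1+\kappa')\ell.
$$
This lottery is regular. Direct computation gives
$$
\begin{aligned}
D(\delta_y,q_\varepsilon)&=(\kappa'-\kappa)\ell,\\
D(q_\varepsilon,\delta_y)&=\ell\big[\kappa-\kappa'-\kappa\varepsilon-\kappa(1-\varepsilon)(1+\kappa')\big],\\
V(q_\varepsilon)-V(\delta_y)&=\ell\big[\theta\kappa'-\kappa(1+\varepsilon\kappa')\big].
\end{aligned}
$$
For small $\varepsilon$, the first two numbers are negative and the third is positive. The third tends to zero with $\varepsilon$. So we can choose two such lotteries $q$ and $q'$, both compatible with $\delta_y$, with $V(q)>V(q')>V(\delta_y)$.

Part 1 of Axiom 4.4 gives $\delta_y\succsim q$. Stage 3 gives $q\succ q'$, and (A.11) gives $q'\succsim\delta_y$. This contradicts transitivity. So $\theta\le1$.

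#### Stage 5: Sure prizes and standard gambles

Every non-regular lottery other than $\delta_w$ and $\delta_b$ is a limit of regular lotteries compatible with it. For a sure prize $\delta_y$, consider $g_\beta^\varepsilon\delta_y$ as $\beta$ runs from $0$ to $1$. For a standard gamble $g_\beta$, consider $\delta_y^\varepsilon g_\beta$ as $y$ runs from $w$ to $b$. In each case $\Phi$ moves continuously from below its value at the original lottery to above it. At a point of equality, the mixture has three prizes and satisfies (A.5). Now let $\varepsilon\to0$.

Let $p\ne q$ be compatible. If $V(p)=V(q)$, both are regular by Lemma 2, and Stage 3 applies.

Suppose $V(p)>V(q)$. If $p$ is regular, set $p'=p$. Otherwise $p$ is a sure prize, by Lemma 2, and we take a nearby regular $p'$ compatible with it. Lemma 2 and (A.11) then give $p\succsim p'$. Likewise, set $q'=q$ if $q$ is regular. Otherwise $q$ is a standard gamble, and a nearby compatible regular $q'$ satisfies $q'\succsim q$.

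For close enough approximations, $V(p')>V(q')$. Hence $p\succsim p'\succ q'\succsim q$. By (A.7), $c(\{p,q\})=\{p\}$. This proves (A.8). ∎

### A.5 Proof of Propositions 1 and 2

**Proposition 1.** Parts 1 and 2 follow from Lemma 1 and (A.4), since $1+\kappa=(1+\eta_-)/(1+\eta_+)$.

Let $\kappa>0$. Lemma 3, with $v=(s,\theta s/\kappa)$ for a small $s\ne0$, gives a compatible tied pair with different values of $E$. Any such pair satisfies
$$
\theta\big(E(q)-E(p)\big)=\kappa\big(G(q)-G(p)\big),
$$
and $\kappa/\theta=\eta_--\eta_+$. This proves part 3. So choices determine $m$ and $\kappa$, and they determine $\theta$ when $\kappa>0$. ∎

**Proposition 2.** If $\kappa=0$, then $c$ maximizes $E$. So (i) implies (ii), which implies (iii), which implies (iv).

Suppose $\kappa>0$. Lemma 3 with $v=0$ gives strictly compatible $p,q\in S^\circ$ with $\pi(p)=\pi(q)$. Thus $c(\{p,q\})=\{p,q\}$. For a small change $d$ and $r=Q+d$,
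$$
D(q,r)=\langle d,1+\kappa Q\rangle,\qquad V(r)-V(q)=\langle d,\theta-\kappa+2\kappa Q\rangle+\kappa\|d\|^2.
$$
The functions $1+\kappa Q$ and $\theta-\kappa+2\kappa Q$ are linearly independent, because $Q$ is not constant and $\theta-\kappa\ne2$. So $d$ can be chosen arbitrarily small with $D(q,r)>0$ and $V(r)<V(q)=V(p)$.

For small $d$, the lottery $r$ is compatible with $p$. Then $PE(\{p,q,r\})=\{p,r\}$ and $c(\{p,q,r\})=\{p\}$. This violates WARP, so (iv) implies (i). ∎
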